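# Optimal Offsets of Traffic Lights in a Stochastic Cellular Automaton Model for City Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best traffic light offsets in the Chowdhury–Schadschneider model of city traffic, in the limit of long street segments and at fixed randomization $0<p<1$. For $v_{\max}=1$ we prove that the flow under any offset pattern converges to the value of a linear program. We then maximize this value over all patterns. At every density and cycle time the optimum is attained by a uniform wave with an explicit delay, up to an $O(1/N)$ loss if the wave does not fit on the $N\times N$ torus. For arbitrary $v_{\max}$ and low density $\rho$, the best attainable mean velocity is $v_{\max}-p-2p(1-p)\rho+o(\rho)$. The usual green wave, which moves at the free-flow velocity, loses at least twice as much to this order.

## I. Introduction

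The throughput of an urban network depends strongly on how its traffic lights are coordinated, so it is natural to ask how much any coordination can achieve. A standard setting for this question is the Chowdhury–Schadschneider (ChSch) model [2], which places Nagel–Schreckenberg (NaSch) dynamics [3] on the grid of the Biham–Middleton–Levine model [4].

Brockfeld, Barlovic, Schadschneider and Schreckenberg [1] compared synchronized lights, green waves and random offsets in this model, using simulations and heuristic arguments. They observed that a synchronized network behaves like a single intersection. The green wave performed best of the three strategies. As its delay they proposed the free travel time between two lights at low density, and a negative delay at high density.

Exact results have come mainly from deterministic continuum theories. Daganzo and Geroliminis [5] gave a shortest-path description of the flow on a signalized street. For a triangular fundamental diagram, Daganzo and Lehe [6] reduced arbitrary offsets to a linear program and solved the homogeneous case. Homogeneous signalized roads have also been treated by homogenization [7], and work on a fixed phase shift has been announced in [8].

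With a triangular diagram, as in the constant-velocity model of Bavarez and Newell [9], platoons do not spread. Randomization does make them spread. Newell [10] treated heavy traffic in which a platoon outlasts the green phase after a single segment. He found that lights can then be optimized in pairs, with the last car of the platoon undelayed. When the spreading builds up over many segments, distant lights are coupled.

For stochastic models less is known. Arita, Foulaadvand and Santen [11] found numerically that the naive green wave is not optimal for the continuous-time exclusion process. They left open the form of the flow when cycle time and street length grow together. Zhang et al. [12] developed approximate theories for a single link.

We obtain three results.

- We derive the flow for arbitrary offsets from the stochastic automaton with $v_{\max}=1$, including the interaction of crossing streets (Theorem 1).
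- We optimize over **all** offset patterns, at every density and cycle time (Theorem 2 and its corollary). The optimization applies to any concave diagram whose travel time is convex in the flow. The rules of [1] and [10] appear as special cases.
- We find the low-density optimum for every $v_{\max}$, including the value $5$ used in [1] (Theorem 3).

Section II defines the model. Section III treats arbitrary offsets and then the individual strategies. Section IV discusses the scope of the results.

## II. Definition of the Model

The network consists of $N$ east-bound and $N$ north-bound periodic streets. Each has $L=ND$ cells, and every $D$-th cell is an intersection shared with a crossing street. Each street carries $K$ cars, which never turn. Intersections are initially empty. All cars are updated in parallel by the rules of [1].

- **Step 1 (acceleration):** $v\to\min(v+1,v_{\max})$.
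- **Step 2 (braking):** $v$ is reduced, if necessary, to the number of empty cells ahead. If the next light is red, or if both cells just beyond that intersection are occupied, $v$ is also reduced so that the car stays short of the intersection.
- **Step 3 (randomization):** with probability $p$, $v\to\max(v-1,0)$.
- **Step 4 (movement):** the car advances $v$ cells.

We fix $0<p<1$ and write $q=1-p$ and $v_{\rm free}=v_{\max}-p$.

We let $D\to\infty$ with $N$ fixed and $K/L\to\rho\in(0,1)$. Green and red phases each last $TD+o(D)$ steps. On a given street, light $i$ turns green at time $\theta_iD+o(D)$ modulo the cycle, and the crossing street sees the opposite colour. Thus $T$ and $\theta_i$ are measured in units of $D$, and the cycle is comparable to the travel time between lights, as in [1].

A state is called stationary if it is invariant under a time shift by one cycle. Its flow is the mean number of cars passing a point of the street per step. Our statements hold for every choice of stationary states. "With high probability" (w.h.p.) refers to $D\to\infty$.

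We unroll each street and label the cars so that car $\ell+1$ follows car $\ell$. Their positions satisfy $X_{\ell+K}=X_\ell-L$.

## III. Strategies

By a *diagram* we mean a concave function $f$ on an interval $[0,\rho_m]$ that has finite slopes, vanishes at both ends and is positive in between. Let $Q=\max f$ and $t_0=1/f'(0)$. Let $\rho_-(j)$ and $\rho_+(j)$ be the smallest and largest densities at which $f=j$. Put

$$G(x,t)=\max_{0\le\sigma\le\rho_m}\,[\,t_+f(\sigma)-x\sigma\,],\qquad t_+=\max(t,0).\tag{1}$$

For $x\ge0$ this is the number of cars that pass $x$ within time $t$ after a long queue is released at the origin. The function $G$ is nonnegative and homogeneous of degree one. It is nonincreasing in $x$, and nondecreasing in $t$ with slope at most $Q$.

We call a flow $J$ *sustainable* if there are numbers $\eta_i$ with $\eta_{i+N}=\eta_i+N\rho$ such that, for all integers $i$ and $x$,

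$$J(t+T)-(\eta_{i+x}-\eta_i)\le G(x,t)\quad\text{whenever } t\equiv\theta_{i+x}-\theta_i-T \pmod{2T}.\tag{2}$$

Here $Js-\eta_i$ represents the label of the first car held back by a red phase of light $i$ that ends at time $s$. Condition (2) compares this red phase with one that begins a time $t$ later at light $i+x$. For triangular diagrams, programs of this kind appear in [6].

Let $J_f$ be the largest sustainable flow. Taking $x=0$ and $t=T$ gives $J_f\le Q/2$. Letting $t\to\infty$, with $x/t$ tending to a slope of $f$ at $\rho$, gives $J_f\le f(\rho)$.

### A. Arbitrary Offsets

For $v_{\max}=1$, the fundamental diagram without intersections is [13]

$$f_0(\sigma)=\tfrac12\left(1-\sqrt{1-4q\sigma(1-\sigma)}\right).$$

**Theorem 1.** *Let $v_{\max}=1$. There is a constant $Q=Q(p)$, with*

$$\frac{q}{3+2\sqrt{2p}}\le Q\le\frac{q}{2+2\sqrt p},$$

*such that for all $N$, $T$, $\rho$ and all offsets, the flow on each street converges to $J_f$ with $f=\min(f_0,Q)$.*

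The constant $Q$ is the saturation flow of a green light. It accounts for the two-cell rule in Step 2.

*Proof.* Parts (a)–(c) hold for every $v_{\max}$ and will be used again in Sec. III D.

**(a) Crossing cars.** By Step 2, a car on an intersection never has both of the next two cells occupied. Either this car or the one directly ahead therefore has an empty cell that no other car can take. The intersection is vacated within two steps with probability at least $q^2$. Hence, over any bounded number of cycles, w.h.p. no crossing car remains more than $\sqrt D$ steps into a green phase.

**(b) Upper bound.** Let $H(i,s)$ be the label of the first car that has not reached light $i$ during the red phase ending at scaled time $s$. We normalize $\theta_0=0$ and $H(0,0)=0$. Consider the following property of a diagram.

> **(U)** If $y>G(x,t)$, then w.h.p. car $H(i,s)+\lceil yD\rceil$ has not reached light $i+x$ at scaled time $s+t$.

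In a stationary state with flow $J$, we have $\mathbb E H(i,s)/D=Js-\eta_i$ for suitable $\eta_i$. Label differences between two given red phases are $O(D)$. We may therefore take expectations in (U) and pass to a convergent subsequence. This shows that every limit point of the flow satisfies (2), for those $x$ for which (U) holds.

**(c) Lower bound.** From car $\ell$ at step $t$ we trace a *chain* backward in time. We inspect the last update of the car and apply the first case that fits.

1. Step 2 did not lower its velocity. Go to $(\ell,t-1)$. We call this a free step.
2. Step 2 lowered it to the gap behind car $\ell-1$. Go to $(\ell-1,t-1)$.
3. It was lowered by a red light or a crossing car. The chain ends.
4. It was lowered by the two-cell rule. The two cells then hold cars $\ell-1$ and $\ell-2$. Go to $(\ell-2,t-1)$.

A chain also ends at time zero. Read forward, it has a duration $t$, a label increase $y$ and a displacement $x$. Our second property is the following.

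> **(C)** For each $c$, w.h.p. all chains in the time interval $[0,cD]$ satisfy $y\ge G(x,t)-o(D)$.

We show that (C) makes every limit point of the flow at least $J_f$. Let $J$ and $\eta$ satisfy (2), and set

$$B(i,s)=H(i,s)/D-Js+\eta_i.$$

For red phases beginning in $[-3T,0]$ we have $B\ge-C$, with $C$ independent of $c$ and $D$. For a red phase beginning in $(0,c]$, trace the chain of car $H(i,s)$ back from the beginning of that phase.

Suppose the chain ends in case 3 at light $i'$. By (a), it ends during an earlier red phase $(i',s')$, or within $\sqrt D$ steps after it. The car there is $H(i',s')$, and it is within two cells of the light. By (C) and the monotonicity of $G$,

$$\frac{H(i,s)-H(i',s')}{D}\ge G(i-i',\,s-T-s')-o(1).$$

Together with (2), this gives $B(i,s)\ge B(i',s')-o(1)$.

Suppose instead that the chain reaches time zero. Then $y\ge tf(\rho)-\rho x-o(D)\ge tJ-\rho x-o(D)$. Since $|\ell+(K/L)X_\ell(0)|\le K$ for all $\ell$, we again get $B(i,s)\ge-C-o(1)$, after enlarging $C$.

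Induction over the boundedly many red phases gives $B(0,s)\ge-C-o(1)$ w.h.p. for $0\le s\le c$. Now take expectations, using $H(0,s)\ge0$. Letting $D\to\infty$ and then $c\to\infty$ proves the claim.

**(d) Passage times for $v_{\max}=1$.** Let $\omega(\ell,z)$ be the number of attempts that car $\ell$ needs to move into cell $z$, counting only steps at which Step 2 permits the move. Apart from the periodicity of the street, these are independent geometric variables with mean $1/q$. Draw the edges

$$(\ell,z)\to(\ell,z+1),\qquad(\ell,z)\to(\ell+1,z-1),$$

and, when $z$ is an intersection, $(\ell,z+3)\to(\ell+2,z)$. Along each edge, the second move cannot be attempted until the first has been made.

For such weights, the heaviest up-right path across an $m\times n$ rectangle has weight $(m+n+2\sqrt{pmn})/q+o(m+n)$ in probability [14]. Without the third edge type, the heaviest path with label increase $y$ and displacement $x$ therefore has asymptotic weight

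$$\tau_0(x,y)=\frac{x+2y+2\sqrt{py(x+y)}}{q}=\inf_{0<\sigma<1}\frac{y+\sigma x}{f_0(\sigma)}.\tag{3}$$

The second form follows from the inequality of arithmetic and geometric means, because $\pi=\sigma/f_0$ and $\hat\pi=(1-\sigma)/f_0$ satisfy $(q\pi-1)(q\hat\pi-1)=p$.

We treat an intersection as Seppäläinen treated a slow bond [15]. With a single intersection at $z=0$ and independent weights, the maximal weight from $(0,0)$ to $(y,0)$, omitting the first vertex, is superadditive. By Kingman's theorem it equals $y/Q+o(y)$, which defines $Q$.

Dropping the third edge type gives $1/Q\ge\tau_0(0,1)$. In the coordinates $(\ell,z+2\ell)$, the three edges become $(0,1)$, $(1,1)$ and $(2,1)$. Every path thus lies within an up-right path across a $y\times2y$ rectangle, which gives the other bound on $Q$.

Maximal weights are monotone in their end points, and their limits are continuous. Both laws of large numbers therefore hold uniformly over regions of size $O(D)$.

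**(e) Verification of (C) and (U).** Map each point $(\ell,t)$ of a chain to the vertex $(\ell,X_\ell(t)+1)$. This produces a path in the graph of (d). All steps spent at a vertex, except the last, are failed attempts. So the duration of the chain is at most the weight of the path.

Cut the path into boundedly many pieces, each involving fewer than $K$ cars and at most one intersection. Cut each piece again at its first and last visits to that intersection. By (d), each part has weight at most $\tau_0(x,y)+o(D)$, or else has $x=0$ and weight at most $y/Q+o(D)$. In both cases its weight $W$ satisfies $f(\sigma)W\le y+\sigma x+o(D)$ for all $\sigma$. Summing over the parts proves (C).

For $t\le0$, (U) follows from exclusion. Let $t>0$ and $y>G(x,t)$, so that $y>0$, $x+y>0$ and $(y+\sigma x)/f(\sigma)>t$ for all $\sigma$. Consider a path that stays near light $i$ for $y'D$ labels and then proceeds to light $i+x$. Concatenating short pieces, we obtain the scaled weight $y'/Q+\tau_0(x,y-y')$.

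For $x=0$ take $y'=y$. For $x\ne0$, let $\sigma$ be the minimizer in (3) for $\tau_0(x,y-y')$. The value $f_0(\sigma)$ tends continuously to zero as $y'\to\min(y,x+y)$. Take $y'=0$ if $f_0(\sigma)\le Q$ there, and otherwise choose $y'$ so that $f_0(\sigma)=Q$. In each case the weight equals $(y+\sigma x)/f(\sigma)>t$ for some $\sigma$. This proves (U). ∎

### B. Synchronized Traffic Lights

A *wave* with delay $\delta$ assigns the offset $(i+i')\delta$ to intersection $(i,i')$, as in [1]. Successive offsets then differ by $\delta$ on every street. The wave *closes* on the torus if $N\delta\in2T\mathbb Z$.

For a wave that closes, averaging (2) over $i$ shows that we may take $\eta_i=i\rho$. The wave therefore sustains $J$ exactly when

$$J(t+T)-x\rho\le G(x,t)\quad\text{for } t=x\delta+(2k-1)T,\quad x,k\in\mathbb Z.\tag{4}$$

These inequalities correspond to the cuts of [5]. For a wave that does not close, we use (4) as the definition of sustaining $J$.

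Synchronized lights have $\delta=0$, so

$$J_{\rm sync}=\inf_{x\in\mathbb Z,\ k\ge1}\frac{x\rho+G\big(x,(2k-1)T\big)}{2kT}\ \ge\ \frac{f(\rho)}2.\tag{5}$$

The inequality follows by taking $\sigma=\rho$ in (1). Formula (5) does not contain $N$. In the setting of Theorem 1, it proves the reduction to a single intersection observed in [1], at all densities.

### C. Green Wave Strategy

The flow is not a concave function of the offsets, so symmetry alone does not imply that a uniform pattern is best.

Let $P(j)=\rho_-(j)/j-t_0$ be the delay per segment of uncongested homogeneous traffic with flow $j$. For $0<J\le Q/2$ define

$$e(u)=\inf_{0<j\le Q}\left[P(j)+\frac{Ju}{j}\right],\qquad\chi(u)=e(u)-u.\tag{6}$$

Both functions are concave and continuous, and they vanish at zero. Taking $j=2J$ gives

$$e(u)\le P(2J)+u/2.\tag{7}$$

We call the cycle *long* if $\chi(2T)<0$, and then set $a=0$. Otherwise we call it *short* and choose $a\ge0$ with $\chi(a)=\chi(a+2T)$, which is possible by (7). Define

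$$d^*=\begin{cases}\displaystyle\sup_{n\in\mathbb N}\left[e\!\left(\frac{2T}{n}\right)-\frac Tn\right]&\text{for long cycles},\\[2ex] T+\chi(a)&\text{for short cycles},\end{cases}\qquad\rho^*(J)=J(t_0+d^*).\tag{8}$$

In both cases $0\le d^*\le P(2J)$, the upper bound following from (7). Hence $\rho^*(J)\le\rho_-(2J)/2$.

**Theorem 2.** *Let $f$ be a diagram for which $P$ is convex, and let $0<J\le Q/2$.*

*(i) Whatever $N$ and the offsets are, sustaining $J$ requires $\rho\ge\rho^*(J)$. This already follows from (2) for $x\ge1$.*

*(ii) For $\rho^*(J)\le\rho\le\rho_-(2J)/2$, the wave with delay $\delta=\rho/J+a$ sustains $J$.*

*Proof.* The function $P(j)+Jw^2/j$ is jointly convex in $(j,w)$. Hence $w\mapsto e(w^2)$ is convex, and in particular

$$e(z^2u)\le z\,e(u)\qquad(0\le z\le1).\tag{9}$$

**(a) Reformulation.** Put

$$d_i=\frac{\eta_{i+1}-\eta_i}{J}-t_0,\qquad r_i=\theta_{i+1}-\theta_i-t_0-d_i.$$

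The mean of the $d_i$ is $\rho/J-t_0$, the mean delay per segment.

Take $x=n\ge1$ and write the left side of (2) as $Jr$. The constraint is automatic for $r\le0$. For $r>0$, by (1) and (6), it is equivalent to $t\ge nt_0+ne(r/n)$. The constraints with $x\ge1$ therefore read

$$d_i+\dots+d_{i+n-1}\ge F_n(r):=T+n\chi(r/n)\tag{10}$$

for all $r>0$ with $r\equiv r_i+\dots+r_{i+n-1}\pmod{2T}$. We call the representative $r\in(0,2T]$ the *residue* of this window of $n$ segments.

**(b) Proof of (i) in the simple cases.** For a short cycle, every class modulo $2T$ meets $(a,a+2T]$, where $\chi\ge\chi(a)$. Then (10) with $n=1$ gives $d_i\ge d^*$.

For a long cycle, $d^*=\sup_nF_n(2T)/n$, and these ratios tend to zero. If $d^*=0$, use $F_n\ge-T$ on $(0,2T]$ and let $n\to\infty$. If $d^*>0$, the supremum is attained at some $n$. When $n=1$, concavity and $F_1(0)>F_1(2T)$ give $d_i\ge F_1(2T)=d^*$.

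**(c) Proof of (i) when the maximizing $n$ is at least 2.** We show that every window of $n$ segments has total delay at least $nd^*$. Averaging over windows then proves (i).

Choose the time unit so that $T=1$. The convex function $b(w)=e(2w^2)$ satisfies $b(m^{-1/2})\le d^*+1/m$ for all $m\in\mathbb N$, with equality at $m=n$. Let $\kappa/\sqrt n$ be the slope of a supporting line at $n^{-1/2}$. Comparison with $m=n-1$ gives

$$\kappa\le1+\sqrt{n/(n-1)}.\tag{11}$$

The supporting line also gives

$$F_m(r)\ge\frac mn\,(nd^*+1-\kappa)+\Phi_m(r),\qquad\Phi_m(r)=1-r+\kappa\sqrt{\frac{mr}{2n}}.$$

The first term is additive in $m$. It is thus enough to divide the window into parts whose values of $\Phi$ sum to at least $\kappa-1$.

Write the residue of the whole window as $r=2z^2$ with $0<z\le1$. Then

$$\Phi_n(r)-(\kappa-1)=(1-z)(2+2z-\kappa).$$

No division is needed unless $\kappa>2+2z$. In that case $\kappa>2$, and $z<1/4$ by (11).

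Divide the window into parts of lengths $n'=\lfloor n/2\rfloor$ and $n''=\lceil n/2\rceil$, with residues $r'$ and $r''$. Both lengths are at least $n/3$. For either length $m$ and $0\le\zeta\le z$ we therefore have

$$\Phi_m(2\zeta^2)=1+\zeta\left(\kappa\sqrt{m/n}-2\zeta\right)\ge1.\tag{12}$$

If $r'+r''=r$, then (12) shows that the two values sum to at least $2>\kappa-1$.

The only other possibility is $r'+r''=r+2$. The sum $\Phi_{n'}(r')+\Phi_{n''}(r'')$ is then concave in $r'\in[r,2]$. It is smallest when one residue is $2$ and the other is $r$, so by (12) it is at least $\kappa\sqrt{n'/n}$. This exceeds $\kappa-1$, because (11) gives

$$\kappa\left(1-\sqrt{n'/n}\right)\le\begin{cases}(1+\sqrt2)(1-1/\sqrt2)<0.71,&n=2,\\(1+\sqrt{3/2})(1-1/\sqrt3)<0.95,&n\ge3.\end{cases}$$

**(d) Proof of (ii) for $x\ge1$.** The stated wave has $d_i\ge d^*$ and $r_i\equiv a$. We must show that $F_n(r)\le nd^*$ for all positive $r\equiv na$.

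*Long cycles.* Here $r=2kT$, and the case $k=1$ is the definition of $d^*$. For $k\ge2$ put $u=r/n$. If $u\ge2T$, concavity gives $F_n(r)/n\le T+\chi(2T)\le d^*$.

If $u<2T$, let $u'=2T/\lfloor2T/u\rfloor$ and $z=\sqrt{u/u'}$, so that $2/3<z\le1$. Using $T/n\le u/4$, then (9), and then $e(u')\le d^*+u'/2$, we find

$$\frac{F_n(r)}n\le e(u)-\frac{3u}4\le zd^*+\frac{zu'}4(2-3z)\le d^*.$$

*Short cycles.* Put $a'=a+2T$ and $c=\chi(a)$. The case $n=1$ holds because $\chi\le c$ outside $(a,a')$. For $n\ge2$ it suffices to show that $h=\max\chi-c$ is at most $T/2$.

Suppose $h>0$. Write $a=\alpha a'$, and let the maximum lie at $z^2a'$, where $\alpha<z^2<1$. Inequality (9) gives $h\le(1-z)(za'-c)$. Concavity and $\chi(0)=0$ give $c\ge h\alpha/(z^2-\alpha)$. Eliminating $c$ yields

$$h\le a'\frac{(1-z)(z^2-\alpha)}{z-\alpha}\le a'\frac{(1-z)(z-\alpha)}{1-\alpha}\le\frac{a'(1-\alpha)}4=\frac T2.$$

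The second inequality uses $(z-\alpha)^2-(z^2-\alpha)(1-\alpha)=\alpha(1-z)^2$.

**(e) Proof of (ii) for $x=-n\le0$.** These constraints describe queues that reach back to earlier lights. Taking $\sigma=\rho_+(2J)\ge2\rho$ in (1) gives

$$G(-n,t)\ge2Jt_++2n\rho.$$

If the cycle is long, or if $n=0$, the left side of (4) is $2kTJ$. The constraint is automatic for $k\le0$. For $k\ge1$ the displayed bound is at least $2J(2k-1)T\ge2kTJ$.

If the cycle is short and $n\ge1$, then $\rho\ge Jd^*\ge JT$. The left side of (4) is therefore at most $Jt+2n\rho$, which again suffices. ∎

Intermediate densities are covered by a simpler family. For any diagram, choose densities $\sigma_0$ and $\sigma_1$ with $f(\sigma_1)\ge2J$. Then $J$ is sustained when

$$\rho=\frac{\sigma_0+\sigma_1}2,\qquad\delta=\frac{\sigma_1-\sigma_0}{2J}.\tag{13}$$

Indeed, the left side of (4) equals $2kTJ-x\sigma_0$. It is bounded by taking $\sigma=\sigma_0$ in (1) for $k\le0$, and $\sigma=\sigma_1$ for $k\ge1$.

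**Corollary.** *Let $v_{\max}=1$ and $f=\min(f_0,Q)$. Put $\bar\rho=\min(\rho,1-\rho)$ and*

$$J^*(\rho)=\max\{J\le Q/2:\ \rho^*(J)\le\bar\rho\}.$$

*No choice of the $N^2$ offsets gives a limiting flow above $J^*$. There is a wave that sustains $J^*$, and the network attains $J^*$ whenever this wave closes. For every $N$, some closing wave attains at least*

$$\frac{J^*}{1+QT/(N\bar\rho)}.$$

*Proof.* We first check that $P$ is convex. With $\pi=\sigma/j$ and $\zeta=\sqrt q\,\pi>1$, the relation $j=f_0(\sigma)$ becomes

$$2j=\frac{1+\sqrt q}{\zeta+1}-\frac{1-\sqrt q}{\zeta-1}.$$

The second derivative of the right side is negative wherever the first is nonnegative. On the uncongested branch, $j$ is thus concave and increasing in $\pi$, so $\pi$ is convex in $j$.

Since $f(\sigma)=f(1-\sigma)$, we have $G(-x,t)=x+G(x,t)$. Replacing $\theta_i$ by $\theta_{-i}$ and $\eta_i$ by $i+\eta_{-i}$ therefore preserves (2) and exchanges $\rho$ with $1-\rho$. The upper bound now follows from Theorems 1 and 2(i).

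The waves of Theorem 2(ii), their mirror images and the waves (13) together cover the interval $[\rho^*(J),1-\rho^*(J)]$. The proof of (i) also applies to waves that do not close. The flows in the definition of $J^*$ are therefore exactly those sustained by waves. Since (4) is a closed condition on $J$ and $\delta \bmod 2T$, the maximum exists.

Finally, changing $\delta$ by at most $T/N$ makes the wave close. This changes $G(x,t)-Jt$ in (4) by at most $QT|x|/N$. Since $x\rho+G(x,t)\ge|x|\bar\rho$, dividing $J^*$ by the stated factor restores all the constraints. ∎

Whenever the restriction $j\le Q$ in (6) is inactive, Eq. (3) gives the elementary expression

$$e(u)=\frac2q\left[Ju+\sqrt{pJu(1+Ju)}\right].$$

For long cycles, (8) has a direct meaning. The last of $2TJ$ cars released from a queue needs the time $nt_0+ne(2T/n)$ to pass the $n$-th following light. The optimal wave is the fastest one that lets this car pass every later light within the same green band. If $n=1$ is decisive, we recover Newell's rule [10]. For a triangular diagram, $P=0$ and $d^*=0$, and we recover the free-flow delay $\delta=t_0$ of [1].

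Randomization makes the free-flow delay suboptimal. Setting $\delta=t_0$, $x=n$ and $k=1$ in (4) gives

$$\frac\rho J-t_0\ge2u-\frac{G(1,t_0+u)}J,\qquad u=\frac Tn.\tag{14}$$

In the setting of the corollary, fix $J<Q/2$ and let $T$ grow. We can choose $n$ so that $t_0+u\to1/f'(\rho_-(2J))$, and the right side of (14) then tends to $2P(2J)$. The optimal delay per segment is at most $P(2J)$. At equal flow, the free-flow wave thus causes asymptotically at least twice the necessary delay.

### D. Higher Maximum Velocities

For $v_{\max}>1$ the exact fundamental diagram is unknown. At low density, the chains of Sec. III A nevertheless give matching bounds.

**Theorem 3.** *Fix $v_{\max}\ge1$, $0<p<1$, $T_0>0$ and $\varepsilon>0$. There is $\rho_0>0$ such that, for all $\rho<\rho_0$, $T\ge T_0$ and $N$, every limit point $\bar v$ of the mean velocity satisfies the following.*

*(i) For all offsets, $\bar v\le v_{\rm free}-(2-\varepsilon)pq\rho$.*

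*(ii) For a closing wave of speed $1/\delta=v_{\rm free}-(2+\varepsilon)pq\rho$, we have $\bar v\ge v_{\rm free}-(2+\varepsilon)pq\rho$.*

*(iii) For a closing wave of speed $1/\delta=v_{\rm free}$, we have $\bar v\le v_{\rm free}-(4-\varepsilon)pq\rho$.*

For any $N$, a wave closes at $T=N\delta/2$. In case (iii), this is the cycle recommended in [1].

*Proof.* **(a) Accumulated noise.** Let $\xi(\ell,t)$ be the Bernoulli variables of Step 3. Let $S(t,y)$ be their largest sum along a sequence that starts at a given car, takes one term at each of $t$ successive steps, and has nondecreasing labels with total increase at most $y$.

For independent variables, $S$ is asymptotic to $pt-py+2\sqrt{pqty}$ when $py\le qt$, and to $t$ otherwise [16,17]. Hence, w.h.p. and uniformly for $t,y=O(D)$,

$$pt+2\sqrt{pqty}-y-o(D)\le S(t,y)\le pt+2\sqrt{pqty}+o(D).\tag{15}$$

These bounds also hold on the periodic street. To see this, cut the sequence into pieces with fewer than $K$ labels, and use the homogeneity and superadditivity of $\sqrt{ty}$.

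**(b) Property (U).** We have $X_\ell(t+1)\le X_\ell(t)+v_{\max}-\xi(\ell,t)$ and $X_{\ell+1}\le X_\ell-1$. Therefore

$$X_{\ell+y}(t)-X_\ell(0)\le v_{\max}t-S(t,y)-y\le v_{\rm free}t-2\sqrt{pqty}+o(D).$$

This proves (U) for $x\ge1$ with the diagram $f_+(\sigma)=v_{\rm free}\sigma-pq\sigma^2$, for which

$$G(x,t)=\frac{(v_{\rm free}t-x)_+^2}{4pqt}\qquad(x,t>0).$$

**(c) Property (C).** A chain has $R\le y$ steps that are not free. They contribute at least $-2y$ to its displacement. The free steps form at most $R+1$ runs.

Within a run, the velocity evolves by $v\to\min(v+1,v_{\max})-\xi$. Once $\xi=0$ has occurred $v_{\max}-1$ times, every further step of the run has length $v_{\max}-\xi$. Let $W$ be the total number of steps in the initial parts of the runs, up to these times. Then

$$x\ge v_{\max}(t-y-W)-S(t,y)-2y.\tag{16}$$

Fix a starting point and a sequence of step types. The variables $\xi$ along this sequence belong to distinct times and are independent. So $W$ is dominated by a sum of $R+1$ independent negative binomial variables, and $\mathbb E e^{\lambda W}\le A^{R+1}$ for constants $\lambda,A>0$ depending only on $p$ and $v_{\max}$.

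Fix $0<\sigma<1/2$. Summing over all type sequences of length $t$ gives

$$\sum\sigma^{2R}\,\mathbb E e^{\lambda W}\le A(1+2A\sigma^2)^t.$$

Up to periodicity there are $O(D^3)$ choices of starting point and duration. By Markov's inequality, w.h.p. every chain satisfies

$$\lambda W\le2y\ln(1/\sigma)+2A\sigma^2t+4\ln D.$$

Insert this and (15) into (16), and minimize over $y$. For small $\sigma$ we obtain

$$x+\frac y\sigma\ge t\left[v_{\rm free}-\frac{pq}{1/\sigma-C\ln(1/\sigma)}-C\sigma^2\right]-o(D),$$

where $C$ depends only on $p$ and $v_{\max}$. Multiply by $\sigma$. Since $x,t=O(D)$, a finite grid of values of $\sigma$ gives uniformity in $\sigma$. For sufficiently small $\sigma_\varepsilon$, property (C) therefore holds with

$$f_-(\sigma)=\min\left\{v_{\rm free}\sigma-(1+\varepsilon/2)pq\sigma^2,\ \sigma_\varepsilon-\sigma\right\},\qquad0\le\sigma\le\sigma_\varepsilon.$$

**(d) Conclusion.** Apply (13) to $f_-$ with $\sigma_0=0$, $\sigma_1=2\rho$ and $J=f_-(2\rho)/2$. Together with part (c) of the proof of Theorem 1, this proves (ii).

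For the other two claims, use $f_+$ and $J=\rho\bar v$, which we may assume positive. Here

$$P(j)=\frac{2}{v_{\rm free}+\sqrt{v_{\rm free}^2-4pqj}}-\frac1{v_{\rm free}}.$$

Its power series has nonnegative coefficients. So $P$ is convex and $P(j)\ge\gamma j$, where $\gamma=pq/v_{\rm free}^3$. It follows that $e(u)\ge2\sqrt{\gamma Ju}$.

For small $\rho$ the cycle is long, by (7). As $\rho\to0$ we can choose $n$ with $T/n\sim2\gamma J$, uniformly in $T\ge T_0$. Theorem 2(i) then gives

$$\frac1{\bar v}-\frac1{v_{\rm free}}\ge(2-o(1))\,\gamma\rho\bar v,$$

which proves (i). For (iii), use (14) with $G(1,t_0+u)\le u^2/(4\gamma)$ and choose $T/n\sim4\gamma J$. This gives the same inequality with $4$ in place of $2$. ∎

### E. Random Offset Strategy

We return to $v_{\max}=1$ and take independent uniform offsets. Send a fictitious car along a street at speed $1/t_0$, stopping only at red lights.

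Suppose it leaves light $i$ at the start of green and next waits for a time $w$ at light $i+n$. Then (2) applies with $t=nt_0+w-T$. Since $G(n,t)=0$ for $t\le nt_0$, we get

$$\eta_{i+n}-\eta_i\ge J(nt_0+w).$$

Sum these inequalities over one lap. For the final incomplete stretch, the same argument gives the bound with $w=-T$. The waiting times at successive lights are independent with mean $T/4$. Using also the symmetry between $\rho$ and $1-\rho$, we find

$$J_f\le\frac{\min(\rho,1-\rho)}{t_0+T/4}+o(1)$$

in probability as $N\to\infty$. This quantifies the decay at long cycles noted in [1]. By (5), random offsets are worse than synchronized lights at every density once $T$ is large enough.

## IV. Summary and Discussion

We have solved the offset problem of the ChSch model with $v_{\max}=1$ in the limit of long segments. The optimum over all patterns is given by (8) and is attained by a uniform wave, up to the condition that the wave close on the torus. The green wave, which was the best of three strategies tested in [1], is thus optimal among all offset patterns once its delay is corrected for the spreading of platoons.

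For every $v_{\max}$, the low-density optimum is reached by slowing the wave from $v_{\rm free}$ to about $v_{\rm free}-2p(1-p)\rho$. To first order in $\rho$, this removes at least half of the velocity loss of the free-flow wave, and no offset pattern does better.

The results have several limitations. We give no rate of convergence in $D$, so we make no numerical prediction for the finite segment lengths simulated in [1]. The saturation flow $Q(p)$ is defined by a limit and bounded explicitly, but we have no closed form for it. For $v_{\max}>1$ the optimum is determined only to first order in the density. Finally, all lights share one cycle with equal phases, and adaptive control is not covered.
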